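\documentclass[11pt,reqno,a4paper]{amsart}
\usepackage[utf8]{inputenc}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[unicode=true]{hyperref}

\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\theoremstyle{definition}
\newtheorem{ex}[thm]{Example}
\newtheorem{rem}[thm]{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb R}
\newcommand{\Z}{\mathbb Z}
\newcommand{\N}{\mathbb N}
\newcommand{\one}{\mathbf 1}
\newcommand{\Fs}{\mathcal F_\sigma}
\newcommand{\calS}{\mathcal S}
\newcommand{\ri}{\operatorname{ri}}
\newcommand{\lin}{\operatorname{lin}}
\newcommand{\covol}{\operatorname{covol}}
\newcommand{\HS}{\mathrm{HS}}

\begin{document}

\title[A Fuglede type theorem for Zak transforms]{A Fuglede type theorem for Zak transforms\\ and clear regions of the ambiguity function}
\author{Claude}
\date{Autonomous unpublished manuscript}

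\begin{abstract}
Price and Hofstetter showed in 1965 that a symmetric convex region which an ambiguity function can leave clear, apart from its central peak, has area at most $4$. We prove that this bound is attained by parallelograms and hexagons and by no other shape. The same shapes are the only convex spreading supports for which a single probing signal identifies operators by a unitary map, as the Dirac comb does through the Zak transform. In the phase space $\R^{2d}$, every extremal convex set tiles by translations, but for $d\ge2$ this is generically not sufficient. For a class of tiles that contains all primitive parallelohedra, the extremal sets are exactly those which tile with a symplectic lattice. For boxes, this lattice criterion is valid if and only if $d\le3$. The proofs combine the self-transform property of the ambiguity function with the theory of weak tilings.
\end{abstract}

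\subjclass[2020]{Primary: 42C15. Secondary: 52C22, 94A12.}
\keywords{Ambiguity function; Clear area; Zak transform; Operator identification; Fuglede's conjecture; Weak tiling; Symplectic lattices.}

\maketitle

\section{Introduction}

A signal $f\in L^2(\R^d)$ separates delays and Doppler shifts well if its \emph{ambiguity function}
\[
 Af(z)=\langle f,\rho(z)f\rangle,\qquad
 \rho(x,\omega)f(t)=e^{2\pi i\omega\cdot(t-x/2)}f(t-x),
\]
has a narrow peak at the origin of $\R^{2d}$ and is negligible on a large region around it. We call an open set $C\subset\R^{2d}$ containing the origin \emph{clear} if for every compact $K\subset C$ and every $\varepsilon>0$ there is $f\in L^2(\R^d)$ with
\begin{equation}\label{e:clear}
 \int_{|z|<\varepsilon}|Af(z)|^2\,dz=1
 \qquad\text{and}\qquad
 \int_{z\in K,\ |z|\ge\varepsilon}|Af(z)|^2\,dz<\varepsilon .
\end{equation}
This is one way to make precise the limiting notion used by Price and Hofstetter \cite{PH}. Their \emph{clear area bound} states that for $d=1$ a clear, convex, origin-symmetric region has area at most $4$. Long trains of short pulses show that a rectangle of area $4$ is clear.

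The idealized form of such a pulse train is the Dirac comb, and it has a stronger property. Let $S\subset\R^{2d}$ be bounded and open. An operator with spreading function $\eta\in C_c^\infty(S)$ responds to a tempered distribution $g$ with the signal
\[
 \Phi_g\eta=\int_S\eta(z)\,\rho(z)g\,dz .
\]
We call $g$ a \emph{perfect probe} for $S$ if $\Phi_g$ extends to a unitary map from $L^2(S)$ onto $L^2(\R^d)$. For the unit cube and $g=\sum_{n\in\Z^d}\delta_n$, the inverse of $\Phi_g$ is the Zak transform, up to a phase factor. A perfect probe thus defines a Zak transform whose domain is $S$.

Whether $\eta$ can be recovered from $\Phi_g\eta$ is the identification problem of Kailath \cite{Kailath} and Bello \cite{Bello}. For $d=1$, stable recovery is possible for compact sets of area less than one and impossible for open sets of area greater than one; see \cite{KP,PW06,PW16}. Pfander and Walnut \cite{PW16} also characterized the sets, including those of the critical area one, that are identified by periodically weighted delta trains with generic weights.

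The known extremal examples that we have just described come from lattices, whereas the definitions allow arbitrary signals. This leads to two questions. For which shapes is the bound of Price and Hofstetter attained? And which sets have a perfect probe? To our knowledge, neither has been answered, even for convex sets in the plane.

The second question is the phase space counterpart of Fuglede's problem \cite{Fuglede}, which asks for the sets that have an orthogonal basis of exponentials. For convex bodies, that problem was solved in dimension three by Greenfeld and Lev \cite{GL} and in all dimensions by Lev and Matolcsi \cite{LM}: such a basis exists precisely when the body tiles by translations. Our first result answers both questions for convex sets in the time-frequency plane.

\begin{thm}\label{t:plane}
Let $d=1$.
\begin{enumerate}
\item[(i)] Every bounded, open, convex, origin-symmetric set $C\subset\R^2$ has a largest clear dilate. Its area equals $4$ if $C$ is a parallelogram or a hexagon, and it is strictly less than $4$ otherwise.
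\item[(ii)] A bounded, open, convex set $S\subset\R^2$ has a perfect probe if and only if it is a parallelogram or a centrally symmetric hexagon, and has area one.
\end{enumerate}
\end{thm}

In higher dimensions the symplectic form enters, and the analogy with Fuglede's problem is only partial. A set with a perfect probe has volume one (Lemma~\ref{l:trace}). For a bounded, open, convex set $S\subset\R^{2d}$ of volume one, we compare four properties:
\begin{enumerate}
\item[(L)] $S$ tiles $\R^{2d}$ with a symplectic lattice;
\item[(Z)] $S$ has a perfect probe;
\item[(C)] $S-S$ is clear;
\item[(T)] $S$ tiles $\R^{2d}$ by translations.
\end{enumerate}
Condition (C) says that $S-S$ attains the $d$-dimensional version $4^d$ of the clear area bound. By a \emph{box} we mean a set
$\prod_{j=1}^d(0,a_j)\times\prod_{j=1}^d(0,b_j)$, where the first $d$ coordinates are time and the last $d$ are frequency. The notion of a \emph{rigid} tile is defined in Section~\ref{s:parallelohedra}. It includes every primitive parallelohedron, and hence the Voronoi cell of a generic lattice.

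\begin{thm}\label{t:main}
Let $d\ge1$, and let $S\subset\R^{2d}$ be bounded, open and convex, of volume one. Then
\[
 \mathrm{(L)}\ \Longrightarrow\ \mathrm{(Z)}\ \Longrightarrow\ \mathrm{(C)}\ \Longrightarrow\ \mathrm{(T)} .
\]
Moreover, the following statements hold.
\begin{enumerate}
\item[(a)] If $d\ge2$, then $MS$ violates {\rm(C)} for almost every $M\in SL(2d,\R)$.
\item[(b)] If $\overline S$ is a rigid parallelohedron, then {\rm(L)}, {\rm(Z)} and {\rm(C)} are equivalent.
\item[(c)] For boxes, {\rm(L)}, {\rm(Z)} and {\rm(C)} are equivalent if $d\le3$. For every $d\ge4$, there is a box which satisfies {\rm(Z)} but not {\rm(L)}.
\end{enumerate}
\end{thm}

The proof proceeds in three stages. We first compute a trace to show that a perfect probe forces volume one, and we turn the probe into signals satisfying \eqref{e:clear}. Next, since $|Af|^2$ is its own symplectic Fourier transform, a clear region gives rise to a self-dual positive measure with a gap around the origin. In the extremal case this measure is a \emph{weak tiling} in the sense of \cite{LM}, and (T) follows from a theorem of Kolountzakis, Lev and Matolcsi \cite{KLM}. Finally, we locate part of the mass of the weak tiling near the boundary of $S-S$. Self-duality converts this geometric information into arithmetic conditions.

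The inequality in the second stage is of the linear programming type that is familiar from sphere packing \cite{CE}. Burchards \cite{Burchards} has used the same duality to bound the distance of bosonic quantum codes. Our concern here is the case of equality. For $d\ge2$ we do not obtain a classification of all convex sets; what is missing is explained in Remark~\ref{r:open}.

Section~\ref{s:prelim} collects the required facts on Weyl operators, symplectic lattices and parallelohedra. The self-dual measure is constructed in Section~\ref{s:duality}, and the local structure of weak tilings is studied in Section~\ref{s:local}. Both theorems are proved in Section~\ref{s:proofs}. The appendix determines the boxes which tile with a symplectic lattice.

\section{Preliminaries}\label{s:prelim}

We write $|E|$ for the Lebesgue measure of $E$, and $B_r$ for the open ball of radius $r$ around the origin. For a discrete set $X$ we put $\delta_X=\sum_{p\in X}\delta_p$. Tilings are understood up to null sets.

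\subsection{Weyl operators and the ambiguity function}

The facts in this subsection and the next can be found in \cite{Folland,Groechenig}. The symplectic form on $\R^{2d}$ is
$\sigma((x,\omega),(x',\omega'))=\omega\cdot x'-x\cdot\omega'$, and
\[
 \rho(z)\rho(w)=e^{\pi i\sigma(z,w)}\rho(z+w).
\]
For $\eta\in C_c^\infty(\R^{2d})$, the operator $\rho(\eta)=\int\eta(z)\rho(z)\,dz$ maps $\calS'(\R^d)$ continuously into $\calS(\R^d)$. Its Hilbert--Schmidt norm on $L^2(\R^d)$ is $\|\rho(\eta)\|_{\HS}=\|\eta\|_2$. We have
\begin{equation}\label{e:twisted}
 \rho(z)\rho(\eta)=\rho(\tau_z\eta),\qquad \rho(\eta)\rho(z)=\rho(\tau'_z\eta),
\end{equation}
where $\tau_z\eta(w)=e^{\pi i\sigma(z,w)}\eta(w-z)$ and $\tau'_z\eta(w)=e^{-\pi i\sigma(z,w)}\eta(w-z)$. Both operations preserve the $L^2$-norm and shift the support by $z$.

The symplectic Fourier transform is
$\Fs\varphi(z)=\int\varphi(w)e^{-2\pi i\sigma(z,w)}\,dw$.
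A positive tempered measure $\nu$ on $\R^{2d}$ is called \emph{self-dual} if
\[
 \int\Fs\varphi\,d\nu=\int\varphi\,d\nu\qquad\text{for all }\varphi\in\calS(\R^{2d}).
\]
Moyal's identity, applied to the pairs $(f,f)$ and $(\rho(w)f,\rho(w)f)$, gives
\[
 \int|Af(z)|^2e^{-2\pi i\sigma(z,w)}\,dz=|Af(w)|^2 .
\]
Hence $|Af(z)|^2\,dz$ is self-dual for every $f\in L^2(\R^d)$. In radar theory this is known as Siebert's self-transform property.

\subsection{Symplectic lattices and the Zak transform}\label{s:zak}

The \emph{adjoint} of a lattice $L\subset\R^{2d}$ is $L^\circ=\{z:\sigma(z,L)\subset\Z\}$, and $L$ is \emph{symplectic} if $L=L^\circ$. Equivalently, $L=M\Z^{2d}$ for a symplectic matrix $M$. For $d=1$, every lattice of covolume one is symplectic. If $L$ has covolume one, the Poisson summation formula reads
$\sum_{\lambda\in L}\Fs\varphi(\lambda)=\sum_{\lambda\in L^\circ}\varphi(\lambda)$. Such a lattice is therefore symplectic if and only if $\delta_L$ is self-dual.

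\begin{lem}\label{l:zak}
If a bounded open set $S$ tiles with a symplectic lattice, then $S$ has a perfect probe.
\end{lem}

\begin{proof}
For each symplectic matrix $M$ there is a unitary operator $U_M$, acting also on $\calS'(\R^d)$, with $U_M\rho(z)=\rho(Mz)U_M$. We may thus assume that the lattice is $\Z^{2d}$. Let $g=\delta_{\Z^d}$. For $f\in\calS(\R^d)$,
\[
 \langle f,\rho(x,\omega)g\rangle=e^{-\pi ix\cdot\omega}\sum_{n\in\Z^d}f(x+n)e^{-2\pi in\cdot\omega}.
\]
Up to a phase factor, this is the Zak transform of $f$. It extends to a unitary map from $L^2(\R^d)$ onto $L^2(S)$ for every fundamental domain $S$ of $\Z^{2d}$, and its adjoint is $\Phi_g$.
\end{proof}

\subsection{Parallelohedra and weak tilings}\label{s:parallelohedra}

A \emph{parallelohedron} is a convex body $P\subset\R^n$ that tiles by translations. We recall the theorem of Venkov and McMullen \cite{Venkov,McMullen}; see also \cite[Section~32.2]{Gruber}. Such a body is a centrally symmetric polytope with centrally symmetric facets. Assume that its center is the origin. Each facet $F$ then satisfies $F=-F+t_F$ for a unique \emph{facet vector} $t_F$. The facet vectors generate a lattice $L(P)$, and $P$ tiles with this lattice. Furthermore, the projection of $P$ along any \emph{ridge}, that is, any face of dimension $n-2$, is a parallelogram or a centrally symmetric hexagon. In the second case we call the ridge \emph{hexagonal}. In the plane, the parallelohedra are the parallelograms and the centrally symmetric hexagons.

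We call a facet \emph{rigid} if all ridges contained in it are hexagonal. We call $P$ \emph{rigid} if the vectors $t_F$ of its rigid facets generate $L(P)$. All ridges of a primitive parallelohedron are hexagonal, so such a body is rigid.

Let $S\subset\R^n$ be bounded and measurable, with $|S|>0$. A positive, locally finite measure $\nu$ is a \emph{weak tiling} by $S$ if
\[
 \nu(\{0\})=1\qquad\text{and}\qquad\one_S*\nu=1\quad\text{a.e.}
\]
In the language of \cite{LM}, the measure $\nu-\delta_0$ weakly tiles the complement of $S$. By Fubini's theorem, the definition is unaffected if $S$ is changed by a null set, and it is unaffected if $S$ is translated. The following result completes the geometric part of \cite{LM}.

\begin{thm}[{\cite[Theorem~1.4]{KLM}}]\label{t:KLM}
A convex body which admits a weak tiling is a parallelohedron.
\end{thm}

\section{Clear regions: Self-duality}\label{s:duality}

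Convexity plays no role in this section. Throughout, $S\subset\R^{2d}$ is a non-empty bounded open set.

We call $g\in\calS'(\R^d)$ an \emph{isometric probe} for $S$ if $\|\rho(\eta)g\|_2=\|\eta\|_2$ for all $\eta\in C_c^\infty(S)$. By the first identity in \eqref{e:twisted} and by polarization, it follows that
\begin{equation}\label{e:iso}
 \langle\rho(\eta)g,\rho(\eta')g\rangle=\langle\eta,\eta'\rangle
\end{equation}
whenever the test functions $\eta$ and $\eta'$ are supported in one and the same translate of $S$. Our first lemma says that $|S|$ measures the size of the range of $\Phi_g$.

\begin{lem}\label{l:trace}
If $g$ is an isometric probe for $S$, then $|S|\le1$. The probe is perfect if and only if $|S|=1$.
\end{lem}

\begin{proof}
Let $\Pi=\Phi_g\Phi_g^*$ be the orthogonal projection onto the range of $\Phi_g$. Choose $r>0$ such that $B_r$ is contained in a translate of $S$, and let $\psi\in C_c^\infty(B_r)$. Then
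\[
 \rho(\psi)\Phi_g\eta=\int_S\eta(z)\,k_z\,dz,\qquad k_z:=\rho(\psi)\rho(z)g=\rho(\tau'_z\psi)g .
\]
The map $z\mapsto k_z$ is continuous into $L^2(\R^d)$, and $\|k_z\|_2=\|\psi\|_2$ by \eqref{e:iso}. Consequently,
\[
 \|\rho(\psi)\Pi\|_{\HS}^2=\|\rho(\psi)\Phi_g\|_{\HS}^2=\int_S\|k_z\|_2^2\,dz=|S|\,\|\psi\|_2^2 .
\]
Subtracting this from $\|\rho(\psi)\|_{\HS}^2=\|\psi\|_2^2$, we obtain
\[
 \|\rho(\psi)(I-\Pi)\|_{\HS}^2=(1-|S|)\,\|\psi\|_2^2 .
\]
Thus $|S|\le1$, with equality if $\Pi=I$. Conversely, if $|S|=1$, then $\rho(\psi)(I-\Pi)=0$ for all $\psi\in C_c^\infty(B_r)$. Letting $\psi$ run through an approximate identity gives $\Pi=I$.
\end{proof}

\begin{lem}\label{l:ZC}
If $S$ has an isometric probe, then $S-S$ is clear.
\end{lem}

\begin{proof}
Let $K\subset S-S$ be compact and non-empty, and let $\varepsilon>0$. The open sets $S_r=\{p:p+\overline{B_r}\subset S\}$ increase to $S$ as $r\downarrow0$. Hence $K\subset S_r-S_r$ for some $r<\varepsilon/2$. Choose $\psi\in C_c^\infty(B_r)\setminus\{0\}$ and put $f=\rho(\psi)g$, where $g$ is the probe.

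Write $z\in K$ as $z=p-q$ with $p,q\in S_r$. Then $S-q$ contains both $B_r$ and $z+B_r$, so \eqref{e:twisted} and \eqref{e:iso} give
$Af(z)=\langle\psi,\tau_z\psi\rangle$. This vanishes for $|z|\ge\varepsilon$. Since $Af$ is continuous and $Af(0)=\|\psi\|_2^2>0$, a scalar multiple of $f$ satisfies \eqref{e:clear}.
\end{proof}

We next pass to the limit in \eqref{e:clear}. A self-dual measure $\nu$ is said to have \emph{gap} $C$ if its restriction to the open set $C\ni0$ equals $\delta_0$.

\begin{prop}\label{p:limit}
If $C$ is clear, then there is a self-dual measure with gap $C$.
\end{prop}

\begin{proof}
Apply \eqref{e:clear} to a compact exhaustion of $C$ and to $\varepsilon=1/k$. This yields self-dual finite measures $\mu_k=|Af_k|^2\,dz$ such that $\int\varphi\,d\mu_k\to\varphi(0)$ for all $\varphi\in C_c(C)$.

Choose a non-negative $\varphi\in\calS(\R^{2d})$ with $\varphi\ge1$ on $B_1$ and $\Fs\varphi\in C_c^\infty(C)$. A large multiple of $|\Fs h|^2$ will do, if $h\ge0$ is a non-zero test function with sufficiently small support. Translating $\varphi$ does not change $|\Fs\varphi|$, so self-duality gives
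\[
 \mu_k(w+B_1)\le\int\varphi(z-w)\,d\mu_k(z)\le\int|\Fs\varphi|\,d\mu_k
 \qquad(w\in\R^{2d}).
\]
The right-hand side is bounded in $k$. Therefore a subsequence of $(\mu_k)$ converges vaguely, and also against Schwartz functions, to a positive translation-bounded measure. The limit is self-dual and has gap $C$.
\end{proof}

The following proposition contains the clear area bound together with its case of equality.

\begin{prop}\label{p:weak}
Let $\nu$ be a self-dual measure with gap $S-S$. Then $|S|\le1$. If $|S|=1$, then $\nu$ is a weak tiling by $S$, and
\begin{equation}\label{e:zeros}
 \Fs\one_S(z)=0\qquad\text{for $\nu$-almost every }z\ne0 .
\end{equation}
\end{prop}

\begin{proof}
For $h\in C_c^\infty(S)$, put $\tilde h(z)=\overline{h(-z)}$. The function $h*\tilde h$ is supported in $S-S$, and its symplectic Fourier transform is $|\Fs h|^2$. Hence
$\|h\|_2^2=\int|\Fs h|^2\,d\nu$.
We let $h\to\one_S$ in $L^2$, and thus also in $L^1$. By Fatou's lemma,
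\[
 |S|\ \ge\ \int|\Fs\one_S|^2\,d\nu\ =\ |S|^2+\int_{z\ne0}|\Fs\one_S|^2\,d\nu .
\]
This proves $|S|\le1$, and it proves \eqref{e:zeros} if $|S|=1$. In that case, every $\psi\in C_c^\infty(\R^{2d})$ satisfies
\[
 \int(\one_S*\nu)\,\psi
 =\int\one_{-S}*\psi\,d\nu
 =\int\overline{\Fs\one_S}\cdot\Fs\psi\,d\nu
 =\Fs\psi(0)=\int\psi .
\]
Thus $\one_S*\nu=1$ almost everywhere.
\end{proof}

Note that $\nu$ is now subject to two unrelated constraints. Being a weak tiling, it must put mass in places dictated by the boundary of $S$. By \eqref{e:zeros}, it can put mass only on the zeros of $\Fs\one_S$.

\section{Weak tilings: The local structure}\label{s:local}

In this section we identify places where a weak tiling must have mass. The symplectic form is not used here, and we work in $\R^n$ with $n\ge2$.

Let $P\subset\R^n$ be a convex polytope with non-empty interior, and let $\nu$ be a weak tiling by $P$. For a non-empty face $Q$ of $P$, including $Q=P$, we denote by $\ri Q$ its relative interior and by $\lin Q$ the linear subspace parallel to it. The \emph{tangent cone} $T_Q$ consists of all $y$ such that $p+\varepsilon y\in P$ for small $\varepsilon>0$, where $p$ is any point of $\ri Q$. It is invariant under translations by $\lin Q$. We set
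\[
 w_Q(x)=\nu\bigl(\{t:\ x-t\in\ri Q\}\bigr),\qquad x\in\R^n .
\]

\begin{lem}\label{l:cones}
For every $x\in\R^n$ we have
\begin{equation}\label{e:cones}
 \sum_Qw_Q(x)\,\one_{T_Q}=1\qquad\text{a.e.\ on }\R^n .
\end{equation}
Moreover, if $G$ and $Q$ are faces with $\lin G\not\subset\lin Q$, then $w_Q(x)=0$ for almost every $x\in G$.
\end{lem}

\begin{proof}
For almost every $y$, the identity $\int\one_P(x-t+y/k)\,d\nu(t)=1$ holds for all $k\in\N$. As $k\to\infty$, the integrand tends to $\one_{T_Q}(y)$ if $x-t\in\ri Q$, and to $0$ if $x-t\notin P$. Dominated convergence gives \eqref{e:cones}.

If $\lin G\not\subset\lin Q$, then every translate of $Q$ meets $G$ in a null set for the Lebesgue measure of $G$. The second claim follows from Fubini's theorem.
\end{proof}

We first apply \eqref{e:cones} at a vertex. The argument rests on the well-known fact that a pointed cone is not a linear combination of cones containing lines.

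\begin{lem}\label{l:vertex}
For every vertex $v$ of $P$ there is a vertex $v'\ne v$ with $\nu(\{v-v'\})>0$.
\end{lem}

\begin{proof}
For a vertex $v'$ we have $w_{v'}(v)=\nu(\{v-v'\})$. If the claim fails, then \eqref{e:cones} becomes
\[
 \one_{T_v}=1-\sum_{\dim Q\ge1}w_Q(v)\,\one_{T_Q}\qquad\text{a.e.}
\]
For each face $Q$ in this sum, choose a non-zero $u_Q\in\lin Q$. Pick a linear functional $\ell$ which is positive on $T_v\setminus\{0\}$ and does not vanish on any $u_Q$. After changing signs, we may assume $\ell(u_Q)>0$ for all $Q$.

Now apply the product of the commuting difference operators $h\mapsto h-h(\cdot-u_Q)$. It annihilates the right-hand side. On the half-space $\{\ell<\min_Q\ell(u_Q)\}$, however, it leaves $\one_{T_v}$ unchanged. This is a contradiction, because that half-space meets $T_v$ in a set of positive measure.
\end{proof}

Next we apply \eqref{e:cones} along ridges. The analysis of the sectors around a ridge is modeled on \cite[Section~6]{LM}. Related uniqueness results for spectra in dimensions two and three were obtained in \cite{GL}.

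\begin{lem}\label{l:rigid}
If $P$ is a rigid parallelohedron, then $\nu=\delta_{L(P)}$.
\end{lem}

\begin{proof}
We may assume that $P$ is centered at the origin.

\textbf{Step 1.} Let $G$ be a hexagonal ridge. We show that for almost every $x\in G$, we have $w_F(x)=0$ for all facets $F$.

By Lemma~\ref{l:cones}, only faces $Q$ with $\lin Q\supset\lin G$ need to be considered. The projection along $G$ maps their tangent cones to tangent cones of a centrally symmetric hexagon. The three edge directions of the hexagon divide the plane into six sectors, which we number cyclically. The cone at a vertex consists of two consecutive sectors, and the cone at an edge consists of three. Say that $T_G$ corresponds to the sectors $1$ and $2$.

For $x\in\ri G$, the atom of $\nu$ at the origin gives $w_G(x)\ge1$. By \eqref{e:cones}, every other cone containing sector $1$ or sector $2$ has weight zero. Let $a,b,c$ be the weights of the cones $\{3,4\}$, $\{4,5\}$, $\{5,6\}$, and let $p,q$ be the weights of the half-planes $\{3,4,5\}$, $\{4,5,6\}$. Evaluating \eqref{e:cones} on the sectors $3,4,5,6$ gives
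\[
 a+p=1,\qquad a+b+p+q=1,\qquad b+c+p+q=1,\qquad c+q=1 .
\]
The weights are non-negative, so $b=p=q=0$. This proves the claim.

\textbf{Step 2.} Let $F$ be a rigid facet. We show that $\nu(\{t_F\})=1$.

For almost every $x\in F$, only the faces $P$, $F$ and $-F$ contribute to \eqref{e:cones}, and $w_F(x)\ge1$. Since $T_F$ and $T_{-F}$ are opposite half-spaces, it follows that $w_{-F}(x)=1$.

Let $E$ be the set of all $t\ne t_F$ such that $t+\ri(-F)$ meets $\ri F$. For $t\in E$ we have $t+\ri(-F)=s+\ri F$ with $s=t-t_F\in\lin F\setminus\{0\}$. This set is connected, is open in the hyperplane of $F$, meets $\ri F$, and is not contained in $F$. It therefore contains a non-empty relatively open subset of some ridge $G\subset F$. On the other hand, $w_{-F}$ vanishes almost everywhere on each such ridge, by Step~1. Fubini's theorem now gives $\nu(E)=0$. Thus $\nu(\{t_F\})=w_{-F}(x)=1$ for almost every $x\in F$.

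\textbf{Step 3.} If $\nu(\{\lambda\})=1$, then $\nu(\lambda+\cdot)$ is again a weak tiling. The facet $-F$ is rigid whenever $F$ is. Iterating Step~2, we find $\nu(\{\lambda\})=1$ for all $\lambda\in L(P)$. Hence $\nu-\delta_{L(P)}$ is a positive measure whose convolution with $\one_P$ vanishes, and so it is zero.
\end{proof}

Boxes have no hexagonal ridges, and they admit many weak tilings. For them we use the following substitute.

\begin{lem}\label{l:parity}
Let $\nu$ be a weak tiling by $R=\prod_{i=1}^n[0,\ell_i)$, and let $I\subset\{1,\dots,n\}$ be non-empty. Then $\nu$ gives positive mass to the set
\[
 \bigl\{t\ne0:\ t_i\in\{0,\ell_i\}\text{ for }i\in I,\ \ |t_i|\le\ell_i/2\text{ for }i\notin I\bigr\}.
\]
\end{lem}

\begin{proof}
We have $\nu(y+R)=1$ for almost every $y$. If $y^{(k)}\to y$ strictly from below in each coordinate, then $\one_{y^{(k)}+R}\to\one_{y+R}$ pointwise. Hence $\nu(y+R)=1$ for all $y$. An alternating sum of $2^{\#I}$ of these identities gives, for every $\varepsilon>0$,
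\[
 \int\prod_{i\in I}\bigl(\one_{[0,\ell_i)}-\one_{[\varepsilon,\ell_i+\varepsilon)}\bigr)(t_i)\
 \prod_{i\notin I}\one_{[-\ell_i/2,\,\ell_i/2)}(t_i)\,d\nu(t)=0 .
\]
As $\varepsilon\downarrow0$, the factor with index $i\in I$ tends to $\one_{\{0\}}-\one_{\{\ell_i\}}$. The origin contributes $1$ to the limiting integral. This contribution must be cancelled by mass on the set in the statement.
\end{proof}

We close the section with a proper tiling. It is the source of the counterexample in Theorem~\ref{t:main}(c).

\begin{ex}\label{ex:bricks}
For $k\in\Z^4$, let $c,c'\in\{0,\dots,4\}$ be the residues of $k_1$ and $k_4$ modulo $5$. Let $Y$ be the set of all $k$ that satisfy one of the following two sets of conditions:
\begin{align*}
 &\text{(I)}&&c,c'\in\{0,1\},&&c\equiv k_2\ (\mathrm{mod}\ 2),&&k_2\equiv k_3\ (\mathrm{mod}\ 3),&&k_3\equiv c'\ (\mathrm{mod}\ 2);\\
 &\text{(II)}&&c,c'\in\{2,3,4\},&&c\equiv k_3\ (\mathrm{mod}\ 3),&&k_3\equiv k_2\ (\mathrm{mod}\ 2),&&k_2\equiv c'\ (\mathrm{mod}\ 3).
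\end{align*}
We claim that both of the bricks
\[
 R_1=[0,1)\times[0,2)\times[0,3)\times[0,5),\qquad
 R_2=[0,5)\times[0,3)\times[0,2)\times[0,1)
\]
tile $\R^4$ with $Y$. Fix $y\in\R^4$. A half-open interval of length $m$ contains exactly one integer from each residue class modulo $m$.

The condition $y-k\in R_1$ determines $k_1$, and thus $c$ and the case. We now read the congruences from left to right. In case (I) they determine $k_2$, then $k_3$, then $c'$ and hence $k_4$. In case (II) they determine $k_3$, then $k_2$, then $c'$ and hence $k_4$.

The condition $y-k\in R_2$ determines $k_4$, and thus $c'$ and the case. This time we read from right to left. In case (I) we obtain $k_3$, $k_2$, $k_1$ in this order, and in case (II) we obtain $k_2$, $k_3$, $k_1$. For either brick, there is therefore exactly one admissible $k\in Y$.
\end{ex}

\section{Proofs of the main theorems}\label{s:proofs}

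For a box with sides $a_j$ and $b_j$, we call the numbers $\theta_j=a_jb_j$ its \emph{areas}. The symplectic map $(x_j,\omega_j)\mapsto(b_jx_j,\omega_j/b_j)$ carries the box to
\begin{equation}\label{e:box}
 S_\theta=\prod_{j=1}^d(0,\theta_j)\times(0,1)^d .
\end{equation}
Symplectic maps preserve symplectic lattices and self-dual measures. In statements about these objects, it therefore suffices to consider $S_\theta$. The next lemma plays the two constraints of Proposition~\ref{p:weak} against each other.

\begin{lem}\label{l:integer}
Let $S$ be a box of volume one whose areas $\theta_j$ are not all equal to $1$. If there is a self-dual measure with gap $S-S$, then some $\theta_j$ is an integer $\ge2$, and some $1/\theta_j$ is an integer $\ge2$.
\end{lem}

\begin{proof}
We may assume $S=S_\theta$. Let $\nu$ be the given measure. The function $\Fs\one_S$ is a product of one-dimensional Fourier transforms of intervals. So by \eqref{e:zeros}, $\nu$-almost every $(x,\omega)\ne0$ satisfies
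\begin{equation}\label{e:keller}
 x_j\in\Z\setminus\{0\}\quad\text{or}\quad\theta_j\omega_j\in\Z\setminus\{0\}
 \qquad\text{for some }j .
\end{equation}
Let $J=\{j:\theta_j\notin\Z\}$. Since $\prod_j\theta_j=1$ and not all areas equal $1$, the set $J$ is non-empty. By Proposition~\ref{p:weak}, $\nu$ is a weak tiling by $S$. We apply Lemma~\ref{l:parity} with $I$ consisting of the coordinates $x_j$ and $\omega_j$ for $j\in J$. This gives a point which satisfies \eqref{e:keller} as well as
\begin{align*}
 &x_j\in\{0,\theta_j\},\quad\omega_j\in\{0,1\}&&\text{for }j\in J,\\
 &|x_j|\le\theta_j/2,\quad|\omega_j|\le1/2&&\text{for }j\notin J .
\end{align*}
The first line shows that the index $j$ in \eqref{e:keller} is not in $J$. Thus $\theta_j$ is an integer, and the second line shows that $\theta_j\ge2$.

Now consider the box $S'=(0,1)^d\times\prod_j(0,1/\theta_j)$. It has volume one and areas $1/\theta_j$. No point of $S'-S'$ satisfies \eqref{e:keller}, so $\nu$ also has gap $S'-S'$. Applying what we have just proved to $S'$ gives the second assertion.
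\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:main}]
The implication (L)$\Rightarrow$(Z) is Lemma~\ref{l:zak}, and (Z)$\Rightarrow$(C) is Lemma~\ref{l:ZC}. If (C) holds, Propositions~\ref{p:limit} and~\ref{p:weak} provide a self-dual weak tiling $\nu$ by $S$ which satisfies \eqref{e:zeros}. Then (T) follows from Theorem~\ref{t:KLM}.

\smallskip
\textbf{Proof of (a).} If $\overline S$ is not a polytope, then no set $MS$ satisfies (T), and we are done. Otherwise, suppose that $MS$ satisfies (C). By Lemma~\ref{l:vertex}, the corresponding measure $\nu$ has an atom at $Mu$, where $u=v-v'$ is the difference of two distinct vertices of $\overline S$. By \eqref{e:zeros},
\[
 H_u(M):=\int_Se^{-2\pi i\sigma(Mu,Mw)}\,dw=\Fs\one_{MS}(Mu)=0 .
\]
There are only finitely many vectors $u$ of this form, and each $H_u$ is real analytic on the connected group $SL(2d,\R)$. It therefore suffices to show that $H_u$ does not vanish identically.

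Choose $M_0\in SL(2d,\R)$ such that $M_0u$ is the unit vector in the direction $x_1$. Since $d\ge2$, there is a diagonal matrix $D_\varepsilon$ which multiplies $x_1$ by $\varepsilon$, multiplies $x_2$ by $1/\varepsilon$, and fixes the other coordinates. Then
$\sigma(D_\varepsilon M_0u,D_\varepsilon M_0w)=\varepsilon\,\sigma(M_0u,M_0w)$.
Hence $H_u(D_\varepsilon M_0)\to|S|=1$ as $\varepsilon\to0$.

\smallskip
\textbf{Proof of (b).} Assume (C). By Lemma~\ref{l:rigid}, the self-dual weak tiling $\nu$ equals $\delta_L$ with $L=L(\overline S)$. This lattice tiles with $S$, so it has covolume one. Since $\delta_L$ is self-dual, $L$ is symplectic; see Section~\ref{s:zak}. Thus (L) holds.

\smallskip
\textbf{Proof of (c).} By Proposition~\ref{p:lattice} in the appendix, a box of volume one satisfies (L) if and only if its areas can be ordered so that
\begin{equation}\label{e:partial}
 \theta_1\cdots\theta_k\in\N\qquad\text{for }k=1,\dots,d .
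\end{equation}
Let $d\le3$ and assume (C). If all areas equal $1$, then \eqref{e:partial} holds. Otherwise, by Proposition~\ref{p:limit} and Lemma~\ref{l:integer}, we can order them so that $\theta_1\in\N$ and $1/\theta_d\in\N$. Since $\theta_1\cdots\theta_{d-1}=1/\theta_d$, condition \eqref{e:partial} then holds for $k\in\{1,d-1,d\}$. For $d\le3$ these are all values of $k$.

Now let $d\ge4$, and consider the box $S_\theta$ with
\[
 \theta=\bigl(5,\tfrac32,\tfrac23,\tfrac15,1,\dots,1\bigr).
\]
Areas equal to $1$ do not affect \eqref{e:partial}. Among the other four, an ordering satisfying \eqref{e:partial} must begin with $5$, and it must continue with $\frac15$. The next partial product is then $\frac32$ or $\frac23$. Hence (L) fails.

To construct a probe, let $Y$ be as in Example~\ref{ex:bricks} and put
\[
 X=\bigl\{(k_1,\tfrac{k_2}2,\tfrac{k_3}3,\tfrac{k_4}5):k\in Y\bigr\}\times\Z^{d-4},
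 \qquad g=\delta_X .
\]
After this rescaling, the two tilings in the example say that both the unit cube and $W=\prod_j(0,\theta_j)$ tile $\R^d$ with $X$. By a theorem of Lagarias, Reeds and Wang \cite{LRW} and of Iosevich and Pedersen \cite{IP}, the unit cube tiles with $X$ if and only if $(e^{2\pi ip\cdot\omega})_{p\in X}$ is an orthonormal basis of $L^2((0,1)^d)$.

Let $\eta\in C_c^\infty(S_\theta)$. The sets $p+W$, $p\in X$, are disjoint, so for $p\in X$ and $x\in W$ we have
\[
 (\rho(\eta)g)(p+x)=\int_{(0,1)^d}\eta(x,\omega)\,e^{\pi i\omega\cdot x}\,e^{2\pi i\omega\cdot p}\,d\omega .
\]
We sum the squared moduli over $p$ by Parseval's identity and then integrate over $x\in W$. This gives $\|\rho(\eta)g\|_2=\|\eta\|_2$. Since $|S_\theta|=1$, Lemma~\ref{l:trace} shows that $g$ is a perfect probe.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{t:plane}]
A planar parallelohedron of area one tiles with a lattice of covolume one, and such a lattice is symplectic. For $d=1$ we thus have (T)$\Rightarrow$(L). By Theorem~\ref{t:main}, all four properties are equivalent, and they hold exactly for the parallelograms and centrally symmetric hexagons of area one. Together with Lemma~\ref{l:trace}, this proves (ii).

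For (i), let $D=\{r>0:rC\text{ is clear}\}$. The square $(-1,1)^2$ is clear, and so is every open subset of a clear set that contains the origin. Hence $D$ is a non-empty interval with left endpoint $0$. We have $rC=S-S$ for $S=\frac r2C$. Propositions~\ref{p:limit} and~\ref{p:weak} therefore give $|rC|=4|S|\le4$ for all $r\in D$.

Let $r_0=\sup D$. Every compact subset of $r_0C$ lies in $rC$ for some $r<r_0$, so $r_0\in D$ by the definition \eqref{e:clear}. Finally, $|r_0C|=4$ holds if and only if the dilate of $C$ with area one satisfies (C). As we have seen, this happens exactly when $C$ is a parallelogram or a hexagon.
\end{proof}

\begin{rem}\label{r:open}
For $d\ge2$, Theorem~\ref{t:main} reduces the classification of convex sets satisfying (Z) or (C) to parallelohedra that are not rigid. It does not complete the classification for them. The reason is that Step~1 of Lemma~\ref{l:rigid} fails at a ridge which is not hexagonal: neighboring tiles may overhang such a ridge, and the weak tiling need no longer be a lattice. Part (c) shows that this can really produce new extremal sets.

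In particular, we do not know which boxes satisfy (Z) when $d\ge4$, whether (Z) implies (L) for all convex sets when $d\in\{2,3\}$, or whether (C) always implies (Z). In the plane, Theorem~\ref{t:plane} shows that the largest clear area is less than $4$ for every shape that does not tile, but it does not compute this area.
\end{rem}

\appendix

\section{Boxes that tile with a symplectic lattice}

We prove the criterion \eqref{e:partial}. The main tool is the theorem of Haj\'os \cite{Hajos}, which confirmed a conjecture of Minkowski. It can be stated as follows: if the unit cube tiles $\R^n$ with a lattice, then after a permutation of the coordinates this lattice is generated by the columns of a triangular matrix with ones on the diagonal. Conversely, it is elementary that a lattice generated by a triangular matrix with positive diagonal entries $\ell_i$ tiles with $\prod_i[0,\ell_i)$.

\begin{prop}\label{p:lattice}
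A box of volume one tiles with a symplectic lattice if and only if its areas can be ordered so that $\theta_1\cdots\theta_k\in\N$ for $k=1,\dots,d$.
\end{prop}

\begin{proof}
We may assume that the box is the set $S_\theta$ in \eqref{e:box}.

Suppose first that $n_k:=\theta_1\cdots\theta_k\in\N$ for all $k$. Let $M$ be the $d\times d$ matrix with first row $(n_1,\dots,n_d)$, with entries $-1$ directly below the diagonal, and with zeros elsewhere. Its $k$-th leading principal minor is $n_k$, and $n_d=1$. Hence $M\Z^d=\Z^d$. Moreover, $M=M_1M_2$, where $M_1$ is lower triangular with ones on the diagonal and $M_2$ is upper triangular with diagonal $(\theta_1,\dots,\theta_d)$.

The lattice $X=M_2\Z^d=M_1^{-1}\Z^d$ tiles with $\prod_j(0,\theta_j)$. Its dual lattice $X^*=M_1^\top\Z^d$ tiles with $(0,1)^d$. Therefore $S_\theta$ tiles with the symplectic lattice $X\times X^*$.

Conversely, let $S_\theta$ tile with a symplectic lattice $L$. For a coordinate subspace $V$, let $m(V)$ be the product of the side lengths of $S_\theta$ in the directions of $V$. By Haj\'os' theorem, applied after rescaling the coordinates, there are coordinate subspaces $V_1\subset\dots\subset V_{2d}=\R^{2d}$ with $\dim V_i=i$ such that $L\cap V_i$ is a lattice in $V_i$ of covolume $m(V_i)$.

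Fix $i$, and let $J_i$ be the set of all $j$ such that $V_i$ contains both coordinate axes $x_j$ and $\omega_j$. Write $V_i=E\oplus N$, where $E$ is spanned by these pairs of axes and $N$ by the remaining axes in $V_i$. Then $N$ is the radical of $\sigma$ on $V_i$. Since $\sigma$ is integer-valued on $L\cap V_i$, the group $L\cap N$ is a lattice in $N$. Consequently, the projection $L'$ of $L\cap V_i$ onto $E$ is a lattice in $E$, and
\[
 m(N)\prod_{j\in J_i}\theta_j=m(V_i)=\covol(L\cap N)\cdot\covol(L') .
\]
Here the zero subspace is assigned the value $1$ for both $m$ and $\covol$.

The form $\sigma$ is integer-valued and non-degenerate on $L'$. So $\covol(L')$ is the modulus of the Pfaffian of an integer matrix, and it is a positive integer. Furthermore, the tiling $S_\theta+L$ induces on almost every translate of $N$ a tiling by boxes of volume $m(N)$, and this tiling is periodic under $L\cap N$. Hence $\covol(L\cap N)/m(N)$ is a positive integer as well. We conclude that $\prod_{j\in J_i}\theta_j\in\N$ for every $i$.

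The sets $J_i$ grow from $\emptyset$ to $\{1,\dots,d\}$, by at most one element at a time. The order in which the indices appear is the required ordering.
\end{proof}

\begin{thebibliography}{99}

\bibitem{Bello}
P.A.~Bello,
\emph{Measurement of random time-variant linear channels},
IEEE Trans. Inform. Theory 15 (1969), 469--475.

\bibitem{Burchards}
A.G.~Burchards,
\emph{Continuous-variable quantum MacWilliams identities},
arXiv:2502.09514.

\bibitem{CE}
H.~Cohn and N.~Elkies,
\emph{New upper bounds on sphere packings I},
Ann. of Math. 157 (2003), 689--714.

\bibitem{Folland}
G.B.~Folland,
\emph{Harmonic analysis in phase space},
Princeton University Press, Princeton, 1989.

\bibitem{Fuglede}
B.~Fuglede,
\emph{Commuting self-adjoint partial differential operators and a group theoretic problem},
J. Funct. Anal. 16 (1974), 101--121.

\bibitem{GL}
R.~Greenfeld and N.~Lev,
\emph{Fuglede's spectral set conjecture for convex polytopes},
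Anal. PDE 10 (2017), 1497--1538.

\bibitem{Groechenig}
K.~Gr\"ochenig,
\emph{Foundations of time-frequency analysis},
Birkh\"auser, Boston, 2001.

\bibitem{Gruber}
P.M.~Gruber,
\emph{Convex and discrete geometry},
Springer, Berlin, 2007.

\bibitem{Hajos}
G.~Haj\'os,
\emph{\"Uber einfache und mehrfache Bedeckung des $n$-dimensionalen Raumes mit einem W\"urfelgitter},
Math. Z. 47 (1942), 427--467.

\bibitem{IP}
A.~Iosevich and S.~Pedersen,
\emph{Spectral and tiling properties of the unit cube},
Int. Math. Res. Not. 1998, no.~16, 819--828.

\bibitem{Kailath}
T.~Kailath,
\emph{Measurements on time-variant communication channels},
IRE Trans. Inform. Theory 8 (1962), 229--236.

\bibitem{KLM}
M.N.~Kolountzakis, N.~Lev, and M.~Matolcsi,
\emph{Spectral sets and weak tiling},
Sampl. Theory Signal Process. Data Anal. 21 (2023); arXiv:2209.04540.

\bibitem{KP}
W.~Kozek and G.E.~Pfander,
\emph{Identification of operators with bandlimited symbols},
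SIAM J. Math. Anal. 37 (2005), 867--888.

\bibitem{LRW}
J.C.~Lagarias, J.A.~Reeds, and Y.~Wang,
\emph{Orthonormal bases of exponentials for the $n$-cube},
Duke Math. J. 103 (2000), 25--37.

\bibitem{LM}
N.~Lev and M.~Matolcsi,
\emph{The Fuglede conjecture for convex domains is true in all dimensions},
Acta Math. 228 (2022), 385--420.

\bibitem{McMullen}
P.~McMullen,
\emph{Convex bodies which tile space by translation},
Mathematika 27 (1980), 113--121.

\bibitem{PW06}
G.E.~Pfander and D.F.~Walnut,
\emph{Measurement of time-variant linear channels},
IEEE Trans. Inform. Theory 52 (2006), 4808--4820.

\bibitem{PW16}
G.E.~Pfander and D.F.~Walnut,
\emph{Sampling and reconstruction of operators},
IEEE Trans. Inform. Theory 62 (2016), 435--458.

\bibitem{PH}
R.~Price and E.M.~Hofstetter,
\emph{Bounds on the volume and height distributions of the ambiguity function},
IEEE Trans. Inform. Theory 11 (1965), 207--214.

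\bibitem{Venkov}
B.A.~Venkov,
\emph{On a class of Euclidean polyhedra} (Russian),
Vestnik Leningrad. Univ. Ser. Mat. Fiz. Him. 9 (1954), 11--31.

\end{thebibliography}

\end{document}
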